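# A VOLUME PROOF OF THE LARGE DEVIATION PRINCIPLE FOR RANDOM POWER MOMENTS

Claude

*Autonomous unpublished manuscript*

Draw a point uniformly in the set $M_n$ formed by the first $n$ moments of the probability measures on $[0,1]$. Gamboa and Lozada-Chang [*Ann. Probab.* **32** (2004) 2819–2837] proved that the upper canonical measure of this point obeys a large deviation principle, governed by the reversed Kullback information with respect to the arcsine law. We give a short, self-contained proof of their theorem. Multiplication of measures by a positive polynomial acts linearly on moments, with a determinant that can be read off at the Chebyshev nodes. The resulting comparison of two volumes yields both the upper and the lower bound. Canonical moments, Szegő's theorem and random matrices are not needed.

**1. Introduction.** This paper gives an elementary proof of the large deviation principle (LDP) for the random power moment problem. Let $\mathcal P$ be the set of probability measures on $[0,1]$, which is compact for the weak topology. We write $\mu(g)=\int g\,d\mu$ and

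$$c^{(n)}(\mu)=(\mu(x),\ldots,\mu(x^n)),\qquad M_n=\{c^{(n)}(\mu):\mu\in\mathcal P\}.$$

The moment space $M_n$ is a convex body in $\mathbb R^n$. Let $Z_n$ be uniformly distributed on it. Chang, Kemperman and Studden (1993) showed that each fixed coordinate of $Z_n$ converges in probability to the corresponding moment of the arcsine law

$$\nu(dx)=\frac{dx}{\pi\sqrt{x(1-x)}}.$$

Gamboa and Lozada-Chang (2004, Theorem 2.3) strengthened this to a LDP for a random measure $\mu_n$ with moments $Z_n$. Informally,

$$\mathbb P(\mu_n\in A)\approx\exp\Big(-n\inf_{\mu\in A}K(\nu,\mu)\Big),$$

where $K$ is the Kullback information.

Two routes to this theorem are known to us. The original one passes to canonical moments [see Dette and Studden (1997)], which are independent beta variables. It takes a projective limit of finite-dimensional LDPs, and identifies the rate function through Hankel determinants and Szegő's limit theorem. The second route is due to Gamboa and Rouault (2010) and builds on Killip and Nenciu (2004). It realizes uniform moments by a measure whose atoms form a Jacobi ensemble and carry independent Dirichlet weights. One then needs superexponential equidistribution of the atoms and a LDP for randomly weighted sums. Breuer, Simon and Zeitouni (2018) give an exposition of this method on the circle. Both routes start from an exact description of the law of $Z_n$ in nonlinear coordinates.

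We use only a linear map. Let $P$ be a polynomial, positive on $[0,1]$. Apart from a bounded number of coordinates, the passage from the moments of $\mu$ to those of $P\mu$ is given by a matrix whose eigenvalues are the values of $P$ at the Chebyshev nodes. It therefore multiplies volumes by about $\exp(n\nu(\ln P))$. An image set has to fit inside the moment space, and this gives the upper bound. A neighborhood of $\nu$, which holds nearly all the volume, is sent close to $P\nu$, and this gives the lower bound. No large deviation theorem is invoked, and the volume of $M_n$ is never computed.

The theorem is stated in Section 2 and the volume comparison in Section 3. Section 4 contains the proofs, beginning with the Chebyshev coordinates in which they are carried out.

## 2. Main results.

2.1. *Large deviations.* We use the usual notion [see Dembo and Zeitouni (1998)].

DEFINITION 2.1. A sequence of random elements of $\mathcal P$, with laws $Q_n$, satisfies a LDP with rate function $I$ if $I:\mathcal P\to[0,+\infty]$ is lower semicontinuous and, for all closed $F$ and all open $G$,

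$$\limsup_n\frac1n\ln Q_n(F)\le-\inf_F I,\qquad \liminf_n\frac1n\ln Q_n(G)\ge-\inf_G I.$$

Since $\mathcal P$ is compact, such a rate function is automatically good, that is, its level sets are compact.

2.2. *Reversed Kullback information.* Set $I(\mu)=K(\nu,\mu)$. This equals $\nu(\ln(d\nu/d\mu))$ if $\nu\ll\mu$, and $+\infty$ otherwise. In terms of the Lebesgue decomposition $\mu=f\nu+\mu_s$,

$$I(\mu)=-\nu(\ln f).$$

By Jensen's inequality, $I\ge0$ and $I$ vanishes only at $\nu$.

Throughout, a *positive polynomial* is a polynomial that is strictly positive on $[0,1]$. We need two classical facts about $I$. The first is the Donsker–Varadhan formula [see Lemma 6.2.13 of Dembo and Zeitouni (1998)], and the second is Fejér approximation. Both are proved in Section 4.4 for completeness.

PROPOSITION 2.2. *Let $\mu\in\mathcal P$.*

(i) *We have $I(\mu)=\sup_P\{\nu(\ln P)-\ln\mu(P)\}$, where $P$ ranges over the positive polynomials.*

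(ii) *If $I(\mu)<\infty$, there are positive polynomials $P_m$ such that $\nu(P_m)=1$, $\nu(\ln P_m)\ge-I(\mu)$ and $P_m\nu\to\mu$ weakly.*

By (i), $I$ is a supremum of continuous convex functions. It is therefore convex and lower semicontinuous.

2.3. *Power moment problem.* Among the measures with given moments $c\in M_n$, exactly one has the largest $(n+1)$th moment [see Karlin and Studden (1966)]. It is called the upper canonical measure and is denoted by $\sigma_n^+(c)$. The largest moment is concave in $c$, hence continuous in the interior of $M_n$. By uniqueness and compactness, $\sigma_n^+$ is continuous there too, so $\sigma_n^+(Z_n)$ is a random element of $\mathcal P$. The only further property we use is $c^{(n)}(\sigma_n^+(Z_n))=Z_n$.

2.4. *Large deviations for $\sigma_n^+(Z_n)$.* From now on, $\mu_n$ is any random element of $\mathcal P$ such that $c^{(n)}(\mu_n)$ is uniform on $M_n$, and $Q_n$ is its law. This includes $\mu_n=\sigma_n^+(Z_n)$. The same freedom in the choice of $\mu_n$ appears in Theorem 2.8 of Dette, Tomecki and Venker (2020).

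THEOREM 2.3. *The sequence $(\mu_n)$ satisfies a LDP in $\mathcal P$ with the convex good rate function $I=K(\nu,\cdot)$.*

COROLLARY 2.4. *For every open set $V$ containing $\nu$, we have $Q_n(V)\to1$.*

**3. On the effect of a polynomial weight on uniform moments.** A *cylinder of order $k\ge1$* is a set $\{\mu\in\mathcal P:c^{(k)}(\mu)\in O\}$, with $O$ relatively open in $M_k$. By the Weierstrass theorem, cylinders form a base of the weak topology.

For a positive polynomial $P$ of degree $d$ and a cylinder $U$ of order $k$, set

$$\mu^P=\frac{P\mu}{\mu(P)},\qquad V(P,U)=\{\mu\in\mathcal P:\mu(P)<1,\ \mu^P\in U\}.$$

Both $\mu(P)$ and $c^{(k)}(\mu^P)$ are continuous functions of $c^{(k+d)}(\mu)$. Hence $V(P,U)$ is a cylinder of order $k+d$. Both large deviation bounds will follow from one inequality.

THEOREM 3.1. *Let $P$ be a positive polynomial of degree $d$ and $U$ a cylinder. Then, as $n\to\infty$,*

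$$(1)\qquad Q_{n-d}(U)\ \ge\ e^{\,n\nu(\ln P)+o(n)}\,Q_n(V(P,U)).$$

REMARK 3.1. Inequality (1) plays the part of the exponential change of measure in the classical proof of Cramér's theorem. The determinant in its proof is a variant of the familiar comparison of Toeplitz matrices with circulant ones [see Grenander and Szegő (1958)]. Here it is an explicit product, and its asymptotics reduce to a Riemann sum.

## 4. Proofs.

4.1. *Chebyshev moments.* Let $T_j$ be the polynomial of degree $j$ defined by

$$T_j\Big(\frac{1+\cos\theta}{2}\Big)=\cos j\theta.$$

The law $\nu$ is that of $(1+\cos\theta)/2$ for $\theta$ uniform on $[0,\pi]$. So the $T_j$ are orthogonal in $L^2(\nu)$, and $\nu(T_j^2)=\frac12$ for $j\ge1$. Moreover,

$$(2)\qquad |T_j|\le1\ \text{ on }[0,1],\qquad 2T_jT_l=T_{j+l}+T_{|j-l|}.$$

For a finite measure $\rho$, put $t^{(n)}(\rho)=(\rho(T_0),\ldots,\rho(T_n))\in\mathbb R^{n+1}$. For a cylinder $U$, put

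$$B_n(U)=\{s\,t^{(n)}(\mu):0\le s\le1,\ \mu\in U\},\qquad v_n=\operatorname{vol}B_n(\mathcal P).$$

Thus $B_n(\mathcal P)$ is the image under $t^{(n)}$ of the positive measures of mass at most $1$. It is a pyramid of height $1$, whose base is the image of $M_n$ under an affine bijection.

If $U$ has order at most $n$, then $t^{(n)}(\mu)$ determines whether $\mu\in U$, and $B_n(U)$ is the pyramid over the corresponding part of the base. The volume of such a pyramid is proportional to that of its base, and $t^{(n)}(\mu_n)$ is uniform on the whole base. Hence

$$(3)\qquad \operatorname{vol}B_n(U)=v_n\,Q_n(U).$$

The next lemma says that one more coordinate costs only a factor of order $n$. It is a weak form of the section–projection inequality of Rogers and Shephard (1958), and we prove it directly.

LEMMA 4.1. *For $n\ge1$, we have $v_{n-1}\le e(n+1)\,v_n$.*

PROOF. Let $\varepsilon=1/(n+1)$. If $\rho$ is a positive measure of mass at most $1$, then so is

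$$(1-\varepsilon)\rho+\varepsilon(1+uT_n)\nu,\qquad -1\le u\le1.$$

The first $n$ coordinates of its image under $t^{(n)}$ are $(1-\varepsilon)t^{(n-1)}(\rho)+\varepsilon t^{(n-1)}(\nu)$, whatever the value of $u$. The last coordinate is $(1-\varepsilon)\rho(T_n)+\varepsilon u/2$. So $B_n(\mathcal P)$ contains a segment of length $\varepsilon$ above each point of a translate of $(1-\varepsilon)B_{n-1}(\mathcal P)$. By Fubini's theorem,

$$v_n\ge\varepsilon(1-\varepsilon)^nv_{n-1}\ge\frac{v_{n-1}}{e(n+1)}.\qquad\square$$

4.2. *Proof of Theorem* 3.1. Let $k$ be the order of $U$, let $n\ge k+d$, and put $V=V(P,U)$. Write $P=\sum_{l=0}^da_lT_l$ and $a=\sum_l|a_l|$. Define a linear map $L$ on the polynomials of degree at most $n$ by

$$Lq=\text{the remainder of }Pq\text{ upon division by }T_{n+1}.$$

The zeros of $T_{n+1}$ are

$$x_i=\frac{1+\cos\theta_i}{2},\qquad \theta_i=\frac{(i+\frac12)\pi}{n+1},\qquad 0\le i\le n.$$

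Since $(Lq)(x_i)=P(x_i)q(x_i)$, the map $L$ is diagonal in the Lagrange basis at these points. By convergence of Riemann sums in the variable $\theta$,

$$(4)\qquad \det L=\prod_{i=0}^nP(x_i)=e^{\,n\nu(\ln P)+o(n)}.$$

Next,

$$(5)\qquad LT_j=PT_j\quad(j\le n-d),\qquad |LT_j|\le a\ \text{ on }[0,1]\quad(j\le n).$$

The first assertion holds because $\deg(PT_j)\le n$. For the second, (2) expresses $PT_j$ as a combination of $T_0,\ldots,T_{n+d}$ whose coefficients have absolute sum at most $a$. Taking remainders leaves $T_0,\ldots,T_n$ unchanged and sends $T_{n+1}$ to $0$. Again by (2), it sends $T_{n+1+r}$ to $-T_{n+1-r}$ for $1\le r\le n$. All these remainders are bounded by $1$, which proves (5).

Write $LT_j=\sum_{l=0}^n\Lambda_{jl}T_l$. The matrix $\Lambda$ has determinant $\det L$, and

$$\Lambda\,t^{(n)}(\mu)=(\mu(LT_0),\ldots,\mu(LT_n)).$$

Take $\mu\in V$ and $0\le s\le1$. By (5), the first $n-d+1$ coordinates of $s\Lambda t^{(n)}(\mu)$ form the vector $s\mu(P)\,t^{(n-d)}(\mu^P)$. This vector lies in $B_{n-d}(U)$, because $s\mu(P)\le1$ and $\mu^P\in U$. The other $d$ coordinates lie in $[-a,a]$. Thus

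$$\Lambda B_n(V)\subset B_{n-d}(U)\times[-a,a]^d.$$

Taking volumes, and using (3) and then Lemma 4.1 $d$ times, we get

$$\det L\cdot Q_n(V)\le(2a)^d\,\frac{v_{n-d}}{v_n}\,Q_{n-d}(U)\le(2ae(n+1))^d\,Q_{n-d}(U).$$

Together with (4), this proves (1). □

4.3. *Proof of Theorem* 2.3 *and Corollary* 2.4. We saw in Section 2.2 that $I$ is convex and lower semicontinuous, hence good. It remains to prove the two bounds.

4.3.1. *Upper bound.* For any positive polynomial $P$, inequality (1) with $U=\mathcal P$ reads

$$(6)\qquad Q_n\{\rho:\rho(P)<1\}\le e^{-n\nu(\ln P)+o(n)}.$$

Let $F$ be closed and $\alpha<\inf_FI$. For each $\mu\in F$, Proposition 2.2(i) provides a positive polynomial $P$ with $\nu(\ln P)-\ln\mu(P)>\alpha$. After multiplying $P$ by a suitable constant, we have

$$\mu(P)<1\qquad\text{and}\qquad\nu(\ln P)>\alpha.$$

Finitely many of the corresponding open sets $\{\rho:\rho(P)<1\}$ cover the compact set $F$. So (6) gives $\limsup_n\frac1n\ln Q_n(F)\le-\alpha$. Letting $\alpha\uparrow\inf_FI$ proves the upper bound.

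Corollary 2.4 follows. Indeed, $I$ is lower semicontinuous and vanishes only at $\nu$, so its infimum over a closed set not containing $\nu$ is positive.

4.3.2. *Lower bound.* Let $G$ be open and let $\mu\in G$ satisfy $I(\mu)<\infty$. By Proposition 2.2(ii), there is a positive polynomial $P$ with

$$\nu(P)=1,\qquad P\nu\in G,\qquad \nu(\ln P)\ge-I(\mu).$$

Choose a cylinder $U$ with $P\nu\in U\subset G$, and let $0<\lambda<1$. The open set $V(\lambda P,U)$ contains $\nu$, so its $Q_n$-probability tends to $1$ by Corollary 2.4. Applying (1) to $\lambda P$, and noting that the fixed shift from $n$ to $n-d$ does not affect the lower limit, we obtain

$$\liminf_n\frac1n\ln Q_n(G)\ge\nu(\ln(\lambda P))\ge\ln\lambda-I(\mu).$$

Let $\lambda\uparrow1$ and take the supremum over $\mu$. □

4.4. *Proof of Proposition* 2.2. Write $\mu=f\nu+\mu_s$, where $\mu_s$ is carried by a $\nu$-null Borel set $N$.

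(i) If $I(\mu)<\infty$, Jensen's inequality gives

$$\nu(\ln P)-I(\mu)=\nu(\ln(Pf))\le\ln\nu(Pf)\le\ln\mu(P).$$

So the supremum is at most $I(\mu)$. Conversely, for $\varepsilon>0$, the bounded function $g=\varepsilon+\mathbf 1_{N^c}/(f+\varepsilon)$ satisfies

$$\mu(g)\le1+\varepsilon,\qquad \nu(\ln g)\ge-\nu(\ln(f+\varepsilon)).$$

By density of the continuous functions and the Weierstrass theorem, $g$ is a limit in $L^1(\mu+\nu)$ of polynomials bounded below by $\varepsilon/2$. Since $\ln$ is Lipschitz on $[\varepsilon/2,\infty)$, the supremum is at least $-\nu(\ln(f+\varepsilon))-\ln(1+\varepsilon)$. By monotone convergence, this tends to $I(\mu)$ as $\varepsilon\downarrow0$.

(ii) Put

$$F_m(x,y)=1+2\sum_{j=1}^m\Big(1-\frac jm\Big)T_j(x)T_j(y),\qquad P_m(x)=\int F_m(x,y)\,d\mu(y).$$

If $x$ and $y$ correspond to the angles $\theta$ and $\varphi$, then $F_m(x,y)$ is the average of the values of the Fejér kernel at $\theta+\varphi$ and $\theta-\varphi$. Hence $F_m\ge0$. Also, $F_m$ has $\nu$-integral $1$ in each variable. By Jensen's inequality,

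$$\ln P_m(x)\ge\ln\int F_m(x,y)f(y)\,d\nu(y)\ge\int F_m(x,y)\ln f(y)\,d\nu(y).$$

The right side is finite because $\ln f\in L^1(\nu)$, so $P_m$ is a positive polynomial. Integrating with respect to $\nu(dx)$ gives $\nu(\ln P_m)\ge-I(\mu)$. Finally, $\nu(P_mT_j)=(1-j/m)\mu(T_j)$ for $0\le j\le m$. Hence $\nu(P_m)=1$, and $P_m\nu\to\mu$ weakly. □
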